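# Steepness Ratios in Gene Regulatory Networks: The Number of Equilibria Is the Only Invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider gene regulatory networks of any size whose Hill functions have independent small steepness parameters, and ask which features of the dynamics depend on the ratios of these parameters. The equilibria and their generic folds do not, as Baumgartner and Jelbart conjectured from a two-gene example. Our main result is a converse. Prescribe structurally stable flows on finitely many disjoint compact sets of ratios. Then a single regular network displays all of them on its global attractor if and only if they have the same number of equilibria. The construction is robust and needs only two steepness values and at most three regulators per gene. We also obtain open sets of networks with uncountably many inequivalent singular limits, and show that one Hill coefficient can control the macroscopic dynamics in an arbitrary way.

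**Keywords:** Multi-parameter singular perturbations · Gene regulatory networks · Geometric singular perturbation theory · Realisation of vector fields

**MSC:** 34E15, 37C20, 37D10, 37N25

## 1 Introduction

We study how the dynamics of a gene regulatory network depends on the relative steepness of its switches. We work with the standard class of models [5, 11]

$$
\dot x_i=F_i(Z)-G_i(Z)x_i,\qquad Z_{ij}=H(x_i,\varepsilon_{ij},\theta_{ij}),\qquad H(x,\varepsilon,\theta)=\frac{x^{1/\varepsilon}}{x^{1/\varepsilon}+\theta^{1/\varepsilon}}. \tag{1.1}
$$

Here $x\in[0,\infty)^n$, and gene $i$ has thresholds $0<\theta_{i1}<\dots<\theta_{ip_i}$. The functions $F_i\ge0$ and $G_i>0$ are defined on the unit cube and are affine in each *activity* $Z_{ij}$. By a *network* we mean the data $(F,G,\theta)$. The steepness parameters $0<\varepsilon_{ij}\ll1$ are varied separately.

Suppose that each gene has one threshold and belongs to a *class* $c(i)\in\{0,\dots,k\}$. Put

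$$
\varepsilon_i=\varepsilon\lambda_{c(i)},\qquad \lambda_0=1,\qquad \lambda=(\lambda_1,\dots,\lambda_k)\in(0,\infty)^k .
$$

Thus $(\varepsilon,\lambda)$ is a chart for the blow-up of the origin in the space of small parameters. On the time-scale $t/\varepsilon$ the activities satisfy

$$
\lambda_{c(i)}Z_i'=\frac{Z_i(1-Z_i)}{x_i}\bigl(F_i(Z)-G_i(Z)x_i\bigr),\qquad x_i=\theta_i\Bigl(\frac{Z_i}{1-Z_i}\Bigr)^{\varepsilon\lambda_{c(i)}}. \tag{1.2}
$$

Setting $\varepsilon=0$ gives the singular limit along the ray $\lambda$ near the intersection of the thresholds.

Much of the literature assumes equal steepness, although Plahte and Kjøglum [11] already noticed that this can affect the outcome. Baumgartner and Jelbart [2] analysed a two-gene model without the assumption. Its Hopf and Bogdanov–Takens bifurcations depend on the ratio, while its saddle-node curve does not. They conjectured that saddle-nodes are robust throughout the class (1.1), and left the higher-dimensional problem open. This raises two questions:

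- Which predictions made at equal steepness remain valid at other ratios?
- Does a network have only finitely many qualitatively different singular limits?

We show that the equilibria and their generic folds persist uniformly in the ratios (Theorem 2.1). We then show that the number of equilibria is the *only* relation between the structurally stable dynamics of a network at different ratios (Theorem 2.3). The answer to the second question is negative, robustly so (Corollary 2.6). Finally, the dependence on the ratios can extend far beyond the switching layer (Theorem 2.7).

Theorem 2.1 is elementary and close to known results. Persistence of equilibria is treated in [11]. It is proved with independent steepness parameters in [3], for networks in which different targets of a gene have different thresholds. The influence of time-scale ratios on linear stability is classical [9], and changes of stability in two-dimensional switching layers are studied in [1, 6, 8].

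The closest precedents for the converse are realisation theorems on slow manifolds. The method is due to Poláčik [12] and was applied to networks by Vakulenko, Morozov and Radulescu [15, 16]. In particular, [15] constructs networks in which one parameter switches between prescribed structurally stable dynamics. That parameter is allowed to create and destroy equilibria. In (1.2) with $\varepsilon=0$, the ratios move neither an equilibrium nor a nullcline, so no steady state can record them. Our contribution is to show that the ratios can nevertheless be recovered from the motion, and that the resulting difficulty at equilibria can be overcome. Two ingredients are borrowed from engineering: the evaluation of Bernstein polynomials by logic gates [13], and derivative feedback through washout filters [17].

Section 2 states the results and describes the construction. Section 3 treats equilibria. Sections 4 and 5 contain the construction, and Section 6 derives its consequences. Section 7 gives a summary and open problems.

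## 2 Main results

### 2.1 Equilibria and folds

Extend $H$ by zero to $x<0$. As the steepness parameters tend to zero, the curve $x_i\mapsto(x_i,Z_{i1},\dots,Z_{ip_i})$ tends to a staircase $\Gamma_i$ with two kinds of edges. On the first kind, $x_i$ varies and all activities equal $0$ or $1$. On the second, $x_i=\theta_{ij}$ and $Z_{ij}$ runs from $0$ to $1$. A *cell* is a product of open edges, one from each $\Gamma_i$.

Write $f_i(x,Z)=F_i(Z)-G_i(Z)x_i$. A zero is *nondegenerate* if the Jacobian there is invertible. We call a network *regular* if every zero of $f$ on $\prod_i\Gamma_i$ lies in a cell and is nondegenerate for the restriction of $f$ to that cell.

An equation $\mathcal E(s,\mu)=0$ has a *generic fold* at a solution if $D_s\mathcal E$ has corank one there, with right and left null vectors $v,w$ satisfying $w\cdot\partial_\mu\mathcal E\ne0$ and $w\cdot D_s^2\mathcal E[v,v]\ne0$.

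**Theorem 2.1** (Rigidity of equilibria).

1. *Regular networks form an open set. Any network becomes regular when almost any vector of positive constants is added to $F$.*
2. *For each compact connected set of regular networks there are $N$ and $\varepsilon_0>0$ such that (1.1) has exactly $N$ equilibria, all nondegenerate, whenever all $\varepsilon_{ij}\in(0,\varepsilon_0)$.*
3. *Let $F,G$ depend smoothly on $(\mu,\kappa)\in\mathbb R\times\mathbb R^m$. Suppose that at $(\mu^*,\kappa^*)$ the restriction of $f$ to a cell has a generic fold at a point with all $x_i>0$. Then the nearby equilibria of (1.1) have a unique fold, which is generic and occurs at $\mu=\mu_{sn}(\kappa,(\varepsilon_{ij}))$. The function $\mu_{sn}$ is $C^\infty$ near $(\kappa^*,0)$, including the boundary of the orthant $\varepsilon_{ij}\ge0$.*

No restriction is placed on the ratios. In particular, the limiting fold $\mu_{sn}(\kappa,0)$ is the same along every path to the origin.

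**Remark 2.2.** The rest of the spectrum at a fold does depend on the ratios. At an interior equilibrium of (1.2) with $\varepsilon=0$, the Jacobian is $T^{-1}D_Zf$, where $T=\operatorname{diag}\bigl(\lambda_{c(i)}\theta_i/(Z_i(1-Z_i))\bigr)$. At a fold, its zero eigenvalue is multiple exactly when $w\cdot Tv=0$. This condition is linear in the steepness parameters. For the model in [2], at $Z=(z,z)$, it reads $\varepsilon_1\theta_1z=\varepsilon_2\theta_2(1-2z)$ and gives the Bogdanov–Takens point found there.

### 2.2 Dependence of the dynamics on the ratios

A *box* is a product of nondegenerate compact intervals. A vector field $V$ on a box is *inward* if it points strictly inwards along every face. Its global attractor $\mathcal A(V)$ is the maximal invariant set in the box. We call $V$ *structurally stable* if it satisfies Axiom A and strong transversality.

A network is *elementary* if it has the following properties:

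- Each gene has a single threshold, equal to $1$.
- All $G_i$ equal one constant, and all $F_i$ are positive.
- Each gene represses itself and has at most two other regulators, each acting monotonically.

A property is *robust* if it survives, with a common $\varepsilon_0$, all sufficiently small changes of $(F,G,\theta)$ and multiplication of the individual $\varepsilon_i$ by factors sufficiently close to $1$.

**Theorem 2.3** (The number of equilibria is the only invariant). *Let $k\ge1$, and let $B_1,\dots,B_m\subset(0,\infty)^k$ be nonempty, compact and pairwise disjoint. Let $V_1,\dots,V_m$ be smooth, structurally stable, inward vector fields on boxes of any dimensions. The following are equivalent.*

1. *The fields $V_1,\dots,V_m$ have the same number of equilibria.*
2. *There are a regular network, an assignment of classes and $\varepsilon_0>0$ such that, for all $j$, $\lambda\in B_j$ and $0<\varepsilon<\varepsilon_0$, the flow of (1.1) on its global attractor is topologically equivalent to the flow of $V_j$ on $\mathcal A(V_j)$.*

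*When these hold, the network can be chosen elementary and property 2 robust.*

For example, let $V_1$ be a linear sink. Let $V_2$ be a structurally stable field in $\mathbb R^4$ whose only equilibrium is a source, surrounded by an attracting three-sphere that contains a suspended Plykin attractor. We obtain an open set of networks which converge globally at equal steepness and have a strange attractor for every ratio in $[1.01,100]$.

Theorem 2.3 follows from a result about whole families. Fix a box $\Lambda\subset(0,\infty)^k$. A *family* on a box $Q$ is a vector field $V_\lambda(z)$ which, unless stated otherwise, is smooth near $Q\times\Lambda$.

**Definition 2.4.** A family $X$ on $P$ *$(r,\delta)$-carries* a family $V$ on $Q$ if there are embeddings $\iota_\lambda:Q\to P$, jointly $C^{r+1}$ in $(z,\lambda)$, such that $X_\lambda$ is tangent to $\iota_\lambda(Q)$ and

$$
\mathcal A(X_\lambda)\subset\iota_\lambda(Q),\qquad \|\iota^*X-V\|_{C^r(Q\times\Lambda)}<\delta .
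$$

An inward family $V$ is *realisable* if, for all $r\ge1$ and $\delta>0$, there are an elementary network with classes, a box $P\subset(0,1)^n$ and $\varepsilon_0>0$ for which the following hold robustly:

- (R1) For $0<\varepsilon<\varepsilon_0$ and $\lambda\in\Lambda$, the activities of every solution of (1.1) enter $P$.
- (R2) For $0\le\varepsilon<\varepsilon_0$, the family (1.2) is inward on $P$ and $(r,\delta)$-carries $V$.

**Theorem 2.5** (Realisation of families). *Let $V$ be an inward family on $Q$ whose equilibria are nondegenerate for every $\lambda\in\Lambda$. For every $\delta>0$ there is a realisable family*

$$
z'=\tilde V_\lambda(z),\qquad y'=S_\lambda(z,y)\,y,\qquad (z,y)\in Q\times[-1,1]^{d'}, \tag{2.1}
$$

*such that $S+S^{\mathsf T}$ is negative definite and $\|\tilde V_\lambda-V_\lambda\|_{C^1(Q)}<\delta$ for all $\lambda$. Moreover, $\tilde V_\lambda=V_\lambda$ outside the $\delta$-neighbourhood of the equilibria of $V_\lambda$.*

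The global attractor of (2.1) is $\mathcal A(\tilde V_\lambda)\times\{0\}$. The same construction gives the next result.

**Corollary 2.6** (Uncountably many singular limits). *Let $k=1$ and let $\Lambda$ be any nondegenerate compact interval of ratios. There is an open set of networks for which, at $\varepsilon=0$ and at each sufficiently small $\varepsilon>0$, the global attractors of (1.2) with $\lambda\in\Lambda$ represent uncountably many topological equivalence classes.*

These attractors have size $\mathcal O(1)$ in the activities and $\mathcal O(\varepsilon)$ in the concentrations. Our last result concerns concentrations on the scale $\mathcal O(1)$, and varies the steepness of just one gene.

**Theorem 2.7** (Macroscopic control by one Hill coefficient). *Let $\Lambda\subset(0,\infty)$ be a compact interval. Let $\dot y=F_\lambda(Y)-G(Y)y$ be networks of the form (1.1), with activities $Y$ and with $F_\lambda$ continuous in $\lambda\in\Lambda$. For each $\delta>0$ there are $\varepsilon_0>0$ and a single network with genes $(x,y)$, with the following property.*

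*Give one distinguished $x$-gene steepness $\lambda\varepsilon$ and all other Hill functions steepness $\varepsilon$, where $\lambda\in\Lambda$ and $0<\varepsilon<\varepsilon_0$. Then almost every solution satisfies, for all large $t$,*

$$
x_i=1+\mathcal O(\varepsilon),\qquad |\dot y-F_\lambda(Y)+G(Y)y|<\delta .
$$

Thus the number of *macroscopic* steady states can change with the ratio. For instance, take $\dot y=\frac12+a(\lambda)Y-y$ with threshold $1$, where $a$ alternates between $0$ and $1$. This is consistent with Theorem 2.1, because these states conceal a small, fast oscillation in $x$.

### 2.3 Geometry of the construction

The proof of Theorem 2.5 has three steps.

1. A variable obeying $\lambda\sigma w'=z-w$, with $\sigma\ll1$, lags behind $z$ by about $\sigma\lambda z'$. A network therefore has access to both $z'$ and $\lambda z'$.
2. Wherever $z'\ne0$, these two signals determine $\lambda$. A fast variable can record its value and pass it to any prescribed vector field.
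3. At an equilibrium both signals vanish. There we embed the linearisation in a higher-order equation in which $\lambda$ multiplies only derivatives, so that its value is not needed.

## 3 Equilibria and the proof of Theorem 2.1

Parametrise the $i$-th Hill curve and its limiting staircase by

$$
s_i=x_i+\sum_jZ_{ij}.
$$

Let $\mathcal E(s)$ denote $f$ on the product of the Hill curves in these coordinates, and let $\mathcal E_0(s)$ denote $f$ on the product of the staircases. If all $\varepsilon_{ij}\in(0,1)$, then $x\mapsto s$ is a $C^1$ diffeomorphism, and it is smooth where all $x_i>0$. Equilibria, their nondegeneracy and their folds can therefore be read from $\mathcal E$.

**Lemma 3.1.** *As the steepness parameters tend to zero and the network tends to a given one, $\mathcal E\to\mathcal E_0$ locally uniformly, and in $C^1$ on compact subsets of cells. Near a point of a cell with all $x_i>0$, the map $\mathcal E$ extends smoothly to a full neighbourhood of $(\varepsilon_{ij})=0$.*

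*Proof.* On a compact part of an open edge of the first kind, use $x_i$ as a coordinate. Each $Z_{ij}$ tends to $0$ or $1$ in $C^1$. If $x_i>0$, the difference from this constant is flat in $\varepsilon_{ij}$ and extends smoothly by zero to $\varepsilon_{ij}\le0$.

On an open edge of the second kind, use $Z_{ij}$ as a coordinate. Then $x_i=\theta_{ij}(Z_{ij}/(1-Z_{ij}))^{\varepsilon_{ij}}$ is smooth through $\varepsilon_{ij}=0$. The other activities of gene $i$ are again constant up to flat terms.

In both cases the derivative of $s_i$ with respect to the chosen coordinate tends to $1$. This proves the assertions about cells. Finally, $x_i$ and the $Z_{ij}$ are nondecreasing in $s_i$ and sum to $s_i$, so they are $1$-Lipschitz. Convergence on the dense union of cells therefore implies locally uniform convergence. ∎

*Proof of Theorem 2.1.* All zeros satisfy $0\le x_i\le\max F_i/\min G_i$, so they lie in a locally uniform compact set. For a regular network, $\mathcal E_0$ has finitely many zeros. By Lemma 3.1, for nearby networks and small steepness parameters, there is exactly one nondegenerate zero near each of them and no other zero. The same holds for the limiting maps of nearby networks. This proves openness, and Assertion 2 follows by compactness and connectedness.

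Adding a constant vector to $F$ adds that vector to $\mathcal E_0$. The complement of the cells has measure zero, and so does its image under the locally Lipschitz map $\mathcal E_0$. Sard's theorem on each cell completes Assertion 1.

At a generic fold, the derivative of $(\mathcal E,\det D_s\mathcal E)$ with respect to $(s,\mu)$ is invertible. Apply the implicit function theorem to the smooth extension in Lemma 3.1. Since the fold conditions are open, Assertion 3 follows. ∎

## 4 Realisation on slow manifolds

### 4.1 Reduction

We use Fenichel's theorem [4] in the following form. Suppose that a smooth vector field has a normally attracting manifold of equilibria which is a graph over a neighbourhood of a box. Then every sufficiently $C^{r+2}$-close field has a locally invariant graph over the box, which is $C^{r+1}$-close to the original one. This graph contains every complete orbit that stays over the box and in a fixed small neighbourhood of the original graph.

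**Lemma 4.1.** *Fix $r\ge1$ and $\delta>0$.*

1. *Let $X$ be inward on $P$. Let $\iota_\lambda:Q\to P$ be a smooth family of embeddings with $\dim Q=\dim P$. Suppose that $V=\iota^*X$ is inward and $\mathcal A(X_\lambda)\subset\iota_\lambda(\operatorname{int}Q)$. Then every family sufficiently $C^r$-close to $X$ $(r,\delta)$-carries $V$.*
2. *Let*
$$
X^\sigma:\qquad z'=f(z,w,\lambda),\qquad \sigma w'=g(z,w,\lambda)
$$
*be inward on $Q\times Q'$. Suppose that, for each $(z,\lambda)$, the maximal invariant set of $w'=g$ in $Q'$ is a single equilibrium $h(z,\lambda)$ with Hurwitz Jacobian. Put $V=f(z,h,\lambda)$. For each sufficiently small $\sigma>0$, every family sufficiently $C^{r+2}$-close to $X^\sigma$ $(r,\delta)$-carries $V$ on a graph over $z$.*

*Consequently, $V$ is realisable if $X$ is realisable in case 1, or if $X^\sigma$ is realisable for all small $\sigma$ in case 2.*

*Proof.* Append $\lambda'=0$. The forward images of a compact, forward invariant box decrease to its maximal invariant set. Given an open neighbourhood $U$ of that set, some time-$T$ map therefore sends the whole box into $U$. The same holds for nearby inward fields, whose attractors must then lie in $U$. This proves Assertion 1.

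For Assertion 2, multiply the fields by $\sigma$. They are then as close as we wish to the layer field $(0,g)$, whose maximal invariant set is the graph of $h$. By the preceding argument their attractors lie near this graph. By Fenichel's theorem they lie on a locally invariant graph $w=\tilde h(z,\lambda)$ which is $C^{r+1}$-close to it. In the original time, the $z$-equation on this graph is $C^r$-close to $V$.

For the last statement, realise $X$ or $X^\sigma$ accurately enough, apply the relevant assertion to the pulled-back family, and compose the embeddings. ∎

### 4.2 Networks of gates

**Lemma 4.2.** *Every inward family of the form*

$$
\lambda_{c(i)}z_i'=f_i(z),\qquad i=1,\dots,d, \tag{4.1}
$$

*with $f$ independent of $\lambda$, is realisable. The network has one principal gene of class $c(i)$ for each $z_i$, and all other genes have class $0$. On the invariant manifold, the activity of the $i$-th principal gene is $z_i$, affinely rescaled to $[\frac13,\frac23]$.*

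*Proof.* Rescale so that $Q=[\frac13,\frac23]^d$, and put $h_i=f_i/(z_i(1-z_i))$. By interpolating with $\frac12-z_i$ just outside $Q$, extend $h_i$ smoothly to $[0,1]^d$ so that

$$
h_i>0\ \text{ for } z_i\le\tfrac13,\qquad h_i<0\ \text{ for } z_i\ge\tfrac23. \tag{4.2}
$$

For large $C$, the functions $a_i^+=h_i+Cz_i$ and $a_i^-=-h_i+C(1-z_i)$ are positive on the cube, and

$$
h_i=(1-z_i)a_i^+-z_ia_i^- .
$$

Bernstein polynomials of a smooth function converge to it in every $C^r$ norm. Apply this to $a_i^\pm$ minus a small positive constant. After an arbitrarily $C^r$-small change, which preserves (4.2), we may assume that

$$
a_i^\pm=M(b+b_i^\pm u_i^\pm),\qquad M,\,b,\,b_i^\pm>0,\qquad b+b_i^\pm<1 .
$$

Here each $u_i^\pm$ is a convex combination of products of the factors $z_j$ and $1-z_j$.

Each $u_i^\pm$ is computed from $z$ by a finite acyclic circuit with gates

$$
Y,\qquad 1-Y,\qquad Y\hat Y,\qquad tY+(1-t)\hat Y\quad(0<t<1).
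$$

The first gate makes copies, so the two inputs of a gate can be taken to be distinct nodes. Append output gates, labelled $i\pm$, which compute $b+b_i^\pm u_i^\pm$.

Introduce a principal gene for each $z_i$ and a gene for each gate $g$, all with threshold $1$. Let $g(Z)$ be the value of the gate on the activities of its inputs. Define

$$
\dot x_\alpha=\gamma(1-x_\alpha)+\phi_\alpha(Z),\qquad
\phi_i=M\bigl((1-Z_i)Z_{i+}-Z_iZ_{i-}\bigr),\qquad
\phi_g=\frac{g(Z)-Z_g}{\sigma},
$$

where $\gamma>\max|\phi_\alpha|$. This network is elementary.

To find $P$, order the genes as follows: first the output gates, then the principal genes, then the remaining gates in circuit order. We can choose successively numbers $\rho_\alpha\in(0,\frac13)$, independent of $\sigma$, such that

$$
\phi_\alpha>0\ \text{ for } Z_\alpha\le\rho_\alpha,\qquad \phi_\alpha<0\ \text{ for } Z_\alpha\ge1-\rho_\alpha, \tag{4.3}
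$$

provided that each earlier activity $Z_\beta$ lies in $[\rho_\beta,1-\rho_\beta]$. Indeed, the output gates always take values in a compact subset of $(0,1)$. The principal genes then have $Z_{i\pm}$ bounded away from zero. Every remaining gate maps inputs in $(0,1)$ into $(0,1)$.

Put $P=\prod_\alpha[\rho_\alpha,1-\rho_\alpha]$. In either case of (4.3), the term $\gamma(1-x_\alpha)$ has the same sign as $\phi_\alpha$, or vanishes. Hence the activities enter their intervals one after another in finite time, and (1.2) is inward on $P$. For a perturbed network the same argument applies with $F_\alpha-G_\alpha\theta_\alpha$ in place of $\phi_\alpha$, and $G_\alpha(\theta_\alpha-x_\alpha)$ in place of $\gamma(1-x_\alpha)$. This proves (R1) robustly.

At $\varepsilon=0$, system (1.2) is

$$
\lambda_{c(i)}Z_i'=Z_i(1-Z_i)\phi_i,\qquad \sigma Z_g'=Z_g(1-Z_g)\bigl(g(Z)-Z_g\bigr).
$$

With the principal activities frozen, the fast system is triangular in circuit order. Its only complete orbit in the box is the equilibrium at which every gate has its correct value. The Jacobian there is triangular with negative diagonal. The reduced system is $\lambda_{c(i)}z_i'=z_i(1-z_i)h_i$, whose attractor lies in $\operatorname{int}Q$ by (4.2).

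Choose $\sigma$ by Lemma 4.1(2), and restrict to $Q$ by Lemma 4.1(1). With $\sigma$ and $\gamma$ fixed, small $\varepsilon$ and small changes of the data give $C^\infty$-small perturbations of (1.2) on $P\times\Lambda$. This proves (R2) robustly. ∎

### 4.3 Derivative feedback

We call a family $\xi'=W(\xi,\lambda)$ a *cascade* if its components satisfy

$$
W_i=\Psi_i\bigl(\xi,(\lambda_aW_j)_{j<i,\ 0\le a\le k}\bigr) \tag{4.4}
$$

for smooth functions $\Psi_i$ independent of $\lambda$. Thus each equation may use the whole state, and the derivatives of earlier variables multiplied by $1$ or by a ratio. By a partition of unity, being a cascade is a local property in $\xi$.

**Lemma 4.3.** *Every inward cascade is realisable.*

*Proof.* As $(\xi,\lambda)$ ranges over $Q\times\Lambda$, the arguments in (4.4) form a compact set. At those arguments for which $\xi_i$ is an endpoint of its interval, $\Psi_i$ has the inward sign. Replace $\Psi_i$ by $\chi\Psi_i+(1-\chi)(m_i-\xi_i)$. Here $m_i$ is the midpoint of that interval, and $\chi$ is a cutoff which equals $1$ near the compact set and has support sufficiently close to it. Then (4.4) still holds. Moreover, for $\xi\in Q$ the function $\Psi_i$ is bounded, and it has the inward sign for all values of its remaining arguments.

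For each signal $\lambda_aW_j$ that occurs in (4.4), introduce a variable $w_{ja}$ and put $b_{ja}=(\xi_j-w_{ja})/\sigma$. Consider

$$
\xi_i'=\Psi_i\bigl(\xi,(b_{ja})_{j<i}\bigr),\qquad \lambda_aw_{ja}'=\frac{\xi_j-w_{ja}}{\sigma}.
$$

Let $w_{ja}$ range over an interval containing that of $\xi_j$ in its interior. The system is inward and has the form (4.1), so it is realisable. In the coordinates $(\xi,b)$ it reads

$$
\xi_i'=\Psi_i,\qquad \sigma b_{ja}'=\Psi_j-b_{ja}/\lambda_a .
$$

Choose $R>\sup\lambda_a|\Psi_j|$. The system is inward on the box $\xi\in Q$, $|b_{ja}|\le R$, and its attractor lies in the interior of this box. For small $\sigma$ this box embeds in the original one, so Lemma 4.1(1) applies.

The fast system is triangular in $j$, with diagonal entries $-1/\lambda_a$. By induction on $j$, its only bounded complete orbit is $b_{ja}=\lambda_aW_j(\xi,\lambda)$. The reduced family is $W$, and Lemma 4.1(2) finishes the proof. ∎

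The network obtained here has one gene of class $a\ge1$ for each signal $\lambda_aW_j$ that is used. On its invariant manifold, each rescaled $\xi_i$ is still the activity of a principal gene.

## 5 Recovering the ratios

Throughout this section, $\Lambda'\subset(0,\infty)^k$ is a box containing $\Lambda$ in its interior, and $\lambda^*\in\Lambda$ is fixed.

### 5.1 Away from equilibria

**Proposition 5.1.** *Let $W$ be inward on $Q$ for $\lambda\in\Lambda'$. Suppose that, for these $\lambda$, all equilibria lie in a fixed compact set $E\subset\operatorname{int}Q$, and that $W$ is a cascade on a neighbourhood $U$ of $E$. Then $W$ is realisable over $\Lambda$.*

*Proof.* Choose cutoffs $\chi_0,\chi_1:Q\to[0,1]$ supported in $U$, with $\chi_0=1$ near $E$ and $\chi_1=1$ on $\operatorname{supp}\chi_0$. For $(\xi,\ell)\in Q\times\Lambda'$ and $\lambda\in\Lambda$, consider

$$
\begin{aligned}
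\xi'&=W(\xi,\mu),\qquad \mu=\chi_1(\xi)\lambda+(1-\chi_1(\xi))\ell,\\
\sigma\ell'&=\chi_0(\xi)\lambda^*+(1-\chi_0(\xi))\lambda-\ell .
\end{aligned} \tag{5.1}
$$

This family is inward. We claim that it is a cascade, with $\ell$ ordered after $\xi$.

Outside $\operatorname{supp}\chi_1$, the $\xi$-equations do not involve $\lambda$. In $U$, the equation for $\xi_i$ involves $\mu$ only through

$$
\mu_a\xi_j'=\chi_1\cdot(\lambda_a\xi_j')+(1-\chi_1)\ell_a\,\xi_j',\qquad j<i .
$$

This is a smooth function of the state and the permitted signals.

Near $E$, the $\ell$-equations do not involve $\lambda$. Outside $E$ we have $\xi'\ne0$, because $\mu\in\Lambda'$. There

$$
\lambda_a=\frac{\langle\xi',\lambda_a\xi'\rangle}{|\xi'|^2},
$$

and the denominator is bounded below, locally in the state and uniformly in $\lambda$. So $\lambda_a$ is also a smooth function of the permitted signals. This proves the claim.

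By Lemma 4.3, system (5.1) is realisable for every $\sigma>0$. On its critical manifold $\ell-\lambda=\chi_0(\lambda^*-\lambda)$, and hence

$$
\mu-\lambda=(1-\chi_1)\chi_0(\lambda^*-\lambda)=0 .
$$

The reduced family is exactly $W$. Apply Lemma 4.1(2). ∎

### 5.2 At equilibria

We use a standard fact about smooth matrix families on $\Lambda'$. Suppose that $A_1(\lambda)$ and $A_2(\lambda)$ have disjoint spectra for each $\lambda$. Then the operator $X\mapsto A_1X-XA_2$ is invertible, with two consequences:

- A block triangular family with diagonal blocks $A_1,A_2$ is smoothly similar to $A_1\oplus A_2$.
- For small $\eta$, a family which is uniformly $\mathcal O(\eta)$-close to $A_1\oplus A_2$ is smoothly similar to the direct sum of its own diagonal blocks, each changed by $\mathcal O(\eta^2)$.

The second holds because the implicit function theorem gives both invariant subspaces as graphs of size $\mathcal O(\eta)$. We refer to these facts as *splitting*.

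**Proposition 5.2.** *Let $L:\Lambda'\to GL_d(\mathbb R)$ be smooth and let $\delta>0$. For every sufficiently large $D$ there are a linear cascade $\xi'=A(\lambda)\xi$ on $\mathbb R^D$ and a smooth family $T(\lambda)$ with $\det T>0$ such that*

$$
TAT^{-1}=\tilde L\oplus S,\qquad \sup_{\Lambda'}\|\tilde L-L\|<\delta,\qquad S+S^{\mathsf T}<0 .
$$

*Proof.* **Step 1: make the undifferentiated term independent of $\lambda$.** Put

$$
L_j(\lambda)=L\bigl(\lambda+\tfrac jm(\lambda^*-\lambda)\bigr),\qquad R_j=L_jL_{j-1}^{-1}.
$$

For large $m$ we have $\|R_j-I\|<\frac12$ for $j=1,\dots,m$. Also $R_m\cdots R_1L=L(\lambda^*)$. Fix $\kappa>2\max\|L\|$. The eigenvalues of each $-\kappa R_j$ have real part less than $-\kappa/2$, so they are stable and distinct from those of $L$.

Write $\partial$ for the time derivative, and consider

$$
(\partial+\kappa R_m)\cdots(\partial+\kappa R_1)(\partial-L)z=0 . \tag{5.2}
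$$

The coefficient of $z$ is $K=-\kappa^mL(\lambda^*)$, which is constant. With $\zeta=(z,z',\dots,z^{(m-1)})$ and $p=z^{(m)}$, equation (5.2) becomes

$$
\zeta'=J(\zeta,p),\qquad p'=-Kz-N(\lambda)\zeta'. \tag{5.3}
$$

Here $J$ is the constant shift map and $N$ is a smooth matrix family.

Use instead the coordinates $z$, $q_1=(\partial-L)z$ and $q_{j+1}=(\partial+\kappa R_j)q_j$ for $j<m$. The system is then block triangular, with diagonal blocks $L,-\kappa R_1,\dots,-\kappa R_m$. By splitting, it is smoothly similar to $L\oplus S^0$ with $S^0$ Hurwitz.

Approximate $N$ uniformly by a polynomial $\sum_{|\alpha|\le n}N_\alpha\lambda^\alpha$, and let $C(\lambda)$ be the resulting matrix of (5.3). By splitting again, $C$ is smoothly similar to $L^1\oplus S^1$, where $L^1$ is invertible, $\|L^1-L\|<\delta/2$, and $S^1$ is Hurwitz. The spectra of $L^1$ and $S^1$ remain disjoint. In particular, $C$ is invertible.

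**Step 2: generate the monomials.** For each multi-index $0<|\alpha|\le n$, choose $a=a(\alpha)$ with $\alpha_a>0$. Let $\alpha^-$ be obtained by lowering that entry by one. Put $y_0=\zeta$, introduce vectors $y_\alpha$, and for $\eta>0$ consider

$$
\zeta'=J(\zeta,p),\qquad
y_\alpha'=\lambda_ay_{\alpha^-}'-\eta y_\alpha,\qquad
p'=-Kz-\sum_{|\alpha|\le n}N_\alpha y_\alpha' . \tag{5.4}
$$

This is a linear cascade: order $\zeta$ first, then the $y_\alpha$ by increasing $|\alpha|$, and $p$ last. By induction, $y_\alpha'=\lambda^\alpha\zeta'+\mathcal O(\eta|y|)$.

**Step 3: show that the new directions contract.** Replace $y_\alpha$ by $u_\alpha=y_\alpha-\lambda_ay_{\alpha^-}$ for $\alpha\ne0$. Then $u_\alpha'=-\eta y_\alpha$. Solving recursively gives $y_\alpha=(Uu)_\alpha+\lambda^\alpha\zeta$, where $U(\lambda)$ is unipotent. In the coordinates $((\zeta,p),u)$, the matrix of (5.4) is therefore

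$$
\begin{pmatrix}C+\mathcal O(\eta)&\mathcal O(\eta)\\ \mathcal O(\eta)&-\eta U\end{pmatrix}.
$$

Since $C$ is invertible, splitting near $C\oplus0$ makes this smoothly similar to

$$
\bigl(C+\mathcal O(\eta)\bigr)\oplus\bigl(-\eta(U+\mathcal O(\eta))\bigr).
$$

All eigenvalues of $U$ equal $1$, so the second block is Hurwitz for small $\eta$, uniformly on $\Lambda'$. Splitting the first block gives, altogether, $\tilde L\oplus S$ with $\|\tilde L-L\|<\delta$ and $S$ Hurwitz.

Let $\Pi(\lambda)$ be the positive definite solution of $S^{\mathsf T}\Pi+\Pi S=-I$. Conjugating $S$ by $\Pi^{1/2}$ makes $S+S^{\mathsf T}$ negative definite. Reflecting one coordinate of this block, if necessary, gives $\det T>0$. To increase $D$, append equations $y'=-y$. ∎

### 5.3 The proof of Theorem 2.5

*Proof of Theorem 2.5.* The hypotheses are open, so they hold on a slightly larger box $\Lambda'$. The equilibria form a finite covering of $\Lambda'$, and hence a union of disjoint smooth graphs $e_\nu(\lambda)$. Apply Proposition 5.2 to each $L_\nu=DV_\lambda(e_\nu)$, with accuracy $\delta_1$ and a common $D$. We obtain $A_\nu$, $T_\nu$, $\tilde L_\nu$ and $S_\nu$.

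Let $\beta$ be a radial cutoff with values in $[0,1]$, equal to $1$ near $0$ and supported in the open unit ball. Put $\beta_\nu=\beta((z-e_\nu(\lambda))/\rho)$, with $\rho$ so small that the supports are disjoint and lie in $\operatorname{int}Q$. Define

$$
\tilde V_\lambda=V_\lambda+\sum_\nu\beta_\nu\bigl[\tilde L_\nu(z-e_\nu)-V_\lambda\bigr],\qquad
S_\lambda=-I+\beta(y)\sum_\nu\beta_\nu(S_\nu+I).
$$

Taylor's formula gives $\|\tilde V_\lambda-V_\lambda\|_{C^1}=\mathcal O(\delta_1+\rho)$, uniformly in $\lambda$. For small $\delta_1$ and $\rho$, the required approximation holds and the equilibria of $\tilde V_\lambda$ are exactly the $e_\nu(\lambda)$. The matrix $S_\lambda$ is a convex combination of matrices with negative definite symmetric part.

Let $W$ be the resulting family (2.1), with $d'=D-d$. It is inward. Near each of its equilibria $\hat e_\nu=(e_\nu,0)$ it is linear, with matrix $T_\nu A_\nu T_\nu^{-1}$.

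There is a smooth family of diffeomorphisms $h_\lambda$ of the box, equal to the identity near the boundary, such that

$$
h_\lambda\bigl(\hat e_\nu(\lambda^*)+\xi\bigr)=\hat e_\nu(\lambda)+T_\nu(\lambda)\xi\qquad\text{for small }\xi .
$$

To construct it, first join $I$ to $T_\nu(\lambda^*)$ through matrices of positive determinant, and then follow the segment from $\lambda^*$ to $\lambda$. This gives isotopies of affine maps whose centres remain distinct. Cut off their velocity fields near these centres, add them, and integrate.

The family $h^*W$ has the fixed equilibria $\hat e_\nu(\lambda^*)$, and near each of them it is a translate of the cascade $A_\nu$. It is realisable by Proposition 5.1. Hence $W$ is realisable by Lemma 4.1(1). ∎

## 6 Global and macroscopic dynamics

### 6.1 The proof of Theorem 2.3

We first join the prescribed fields without creating or destroying equilibria.

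**Lemma 6.1.** *Let $Q$ be a box of dimension $d\ge4$. Let $V_0,V_1$ be smooth inward fields with the same number of equilibria, all nondegenerate. Then they are joined by a smooth path of inward fields whose equilibria are all nondegenerate.*

*Proof.* For either field, the signs of the Jacobian determinants at the equilibria sum to $(-1)^d$. So equilibria exist, and the two fields have equally many of each sign. Transporting $V_1$ by an isotopy supported in $\operatorname{int}Q$, we may assume that they have the same equilibria $e_\nu$, with the same signs.

Choose paths $L_\nu(t)$ in $GL_d(\mathbb R)$ from $DV_0(e_\nu)$ to $DV_1(e_\nu)$. On $\partial Q$ put $V_t=(1-t)V_0+tV_1$. On a small closed ball $D_\nu$ about $e_\nu$ put

$$
V_t=(1-t)V_0+tV_1+\bigl[L_\nu(t)-(1-t)L_\nu(0)-tL_\nu(1)\bigr](z-e_\nu).
$$

Its only zero in $D_\nu$ is $e_\nu$, with Jacobian $L_\nu(t)$.

Let $M=(Q\setminus\bigcup_\nu\operatorname{int}D_\nu)\times[0,1]$. Together with $V_0$ and $V_1$, these formulas define a map $\partial M\to\mathbb R^d\setminus\{0\}\simeq S^{d-1}$, which we must extend to $M$. The manifold $M$ is connected, simply connected and of dimension $d+1$. By obstruction theory [18] and duality, the only obstructions lie in

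$$
H^d(M,\partial M;\mathbb Z)\cong H_1(M)=0,\qquad
H^{d+1}\bigl(M,\partial M;\pi_d(S^{d-1})\bigr)\cong\pi_d(S^{d-1})\cong\mathbb Z/2 .
$$

If the second obstruction is nonzero, replace $V_t$ on $D_1$ by $R(t)V_t$, where $R(t)$ is rotation through $2\pi t$ in a coordinate plane. This preserves the endpoints and the nondegenerate zero. Up to homotopy, it changes the boundary map on a single $d$-cell, by the image of the loop $R$ under

$$
J:\pi_1(SO(d-1))\to\pi_d(S^{d-1}).
$$

This $J$-homomorphism is an isomorphism for $d\ge4$, and $R$ generates its domain. The obstruction therefore becomes zero. Smoothing the resulting nonvanishing extension, relative to the prescribed data, gives the path. ∎

We also use the structural stability theorem and its converse [7, 14]. On a closed manifold, Axiom A with strong transversality is equivalent to $C^1$ structural stability, and in particular is an open condition. An inward field on a box extends to a sphere by adding a hyperbolic source whose unstable manifold is the complement of $\mathcal A(V)$. We obtain:

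**(SS)** If an inward field is structurally stable, then so is every sufficiently $C^1$-close field, and their flows on the global attractors are topologically equivalent.

If $\tilde V_\lambda$ is structurally stable, then so is (2.1). Indeed, $|y|$ decays exponentially, so the nonwandering set is $\Omega(\tilde V_\lambda)\times\{0\}$. Along $y=0$ the variational equation is the direct sum of that of $\tilde V_\lambda$ and a uniform contraction. The unstable manifolds are $W^u\times\{0\}$ and the stable manifolds are $W^s\times[-1,1]^{d'}$. Hyperbolicity and transversality are therefore inherited.

*Proof of Theorem 2.3.* Assertion 2 implies Assertion 1 by Theorem 2.1(2), because all equilibria lie in the global attractor and are preserved by topological equivalence.

Assume Assertion 1. After appending equations $y'=-y$ and rescaling, all $V_j$ are defined on one box of dimension at least $4$. Their equilibria are hyperbolic, so Lemma 6.1 gives paths $V^j_t$ from $V_1$ to $V_j$.

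Choose a box $\Lambda\supset\bigcup_jB_j$ and smooth functions $\beta_j(\lambda)\in[0,1]$ with disjoint supports, such that $\beta_j=1$ on $B_j$. The family

$$
V_\lambda=V_1+\sum_j\bigl(V^j_{\beta_j(\lambda)}-V_1\bigr)
$$

satisfies the hypotheses of Theorem 2.5 and equals $V_j$ on $B_j$.

Let $W$ be the family supplied by that theorem, with $\delta$ small. By (SS) and the preceding observation, for $\lambda\in B_j$ the field $W_\lambda$ is structurally stable and its attractor is equivalent to that of $V_j$. Since the $B_j$ are compact, there is one $\delta'>0$ such that all $C^1$ perturbations of these fields of size less than $\delta'$ have the same property.

Realise $W$ with accuracy $(1,\delta')$. By (R1) and (R2), the flow of the network on its global attractor is, up to a time rescaling, conjugate to that of such a perturbation. This holds robustly. Finally, Theorem 2.1(1) makes the network regular by an arbitrarily small change of its constant production terms, which keeps it elementary. ∎

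### 6.2 Uncountably many singular limits

*Proof of Corollary 2.6.* Take an inward field $V$ on a box in $\mathbb R^3$ which, near an embedded torus, has the form

$$
\varphi_1'=1,\qquad \varphi_2'=0,\qquad \rho'=-\rho .
$$

Put $V_\lambda=V+\lambda\beta(\rho)\partial_{\varphi_2}$, where $\beta=1$ near $0$ and has small support. The set of equilibria does not depend on $\lambda$, and neither does the family near that set. So Proposition 5.1 applies.

Realise this family with $r=3$ and small $\delta$. For each nearby network and each $0\le\varepsilon<\varepsilon_0$, the torus persists as an attracting $C^2$ torus depending continuously on $\lambda$ [4]. Its rotation number is continuous and uniformly close to $\lambda$, so it takes all values in an interval.

By Denjoy's theorem, each irrational value gives a minimal flow equivalent to a linear one. Two such flows are equivalent only if their rotation numbers are related by the countable group $GL_2(\mathbb Z)$. Thus uncountably many inequivalent attracting minimal tori occur. A single flow has at most countably many of them, because their basins are open and disjoint. Hence the global attractors represent uncountably many classes. ∎

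### 6.3 The proof of Theorem 2.7

An oscillation inside a switching layer can influence genes outside it; see [10]. We use one to measure the ratio.

*Proof of Theorem 2.7.* We may take $\Lambda$ to be nondegenerate. Let $\Lambda'$ and $\lambda^*$ be as in Section 5. For $\nu>0$, consider on $[-2,2]^2\times(\Lambda')^m$ the family

$$
\begin{aligned}
p'&=-q+p(1-p^2-q^2),\qquad q'=p+q(1-p^2-q^2),\\
\ell_j'&=p'\cdot(\lambda p')-(p')^2\ell_j+\nu(\lambda^*-\ell_j),\qquad j=1,\dots,m .
\end{aligned} \tag{6.1}
$$

This is an inward cascade in which $\lambda$ occurs only through the signal $\lambda p'$. Lemma 4.3 realises it with exactly one gene of class $1$. Call the genes of this network $x$. By (R1), eventually $x_i=1+\mathcal O(\varepsilon)$.

The $\ell$-equations contract at a rate of at least $\nu$. The chain recurrent set of (6.1) therefore consists of a hyperbolic unstable equilibrium and a hyperbolic attracting cycle over the unit circle. Along the cycle, $u=\ell_j-\lambda$ satisfies

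$$
u'=-(\sin^2\tau+\nu)u+\nu(\lambda^*-\lambda).
$$

Since $\sin^2\tau$ has positive mean, $\ell_j=\lambda+\mathcal O(\nu)$ there, uniformly in $\lambda$ and $m$.

For a sufficiently accurate realisation, the chain recurrent set on the attractor again consists of an unstable equilibrium and a cycle close to this one. Every $\omega$-limit set is internally chain transitive, so it is one of these two. By the centre-stable manifold theorem, the points converging to the equilibrium form a null set.

Let $\psi:\Lambda'\to[\frac13,\frac23]$ be the affine rescaling, and let $Z_j$ be the activity representing $\ell_j$. We have shown the following. For fixed $m$, almost every solution eventually has all $Z_j$ as close as we wish to $\psi(\lambda)$, provided that first $\nu$ and then the realisation error are small enough.

Extend $\hat F_{\psi(\lambda)}:=F_\lambda$ continuously to a family $\hat F_u$, $u\in[0,1]$, which is constant on either side of $\psi(\Lambda)$. Attach the genes $y$, with their given thresholds and decay terms, and with production

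$$
\sum_{v\in\{0,1\}^m}\hat F_{|v|/m}(Y)\prod_{j=1}^mZ_j^{v_j}(1-Z_j)^{1-v_j}.
$$

This function is nonnegative, affine in each activity and independent of $\lambda$. When all $Z_j=u$, it is the $m$-th Bernstein polynomial of $\hat F_u(Y)$.

Choose $m$ so that this polynomial is uniformly within $\delta/2$ of $\hat F_u(Y)$. Then choose $\nu$ and the realisation so that the deviations of the $Z_j$ from $\psi(\lambda)$ contribute less than $\delta/2$. The genes $y$ do not act on $x$, so the conclusion follows. ∎

## 7 Summary and outlook

For a regular network, an analysis at equal steepness correctly predicts the number of equilibria at all ratios. Generic folds in a cell are likewise independent of the ratios to leading order. Theorem 2.3 shows that, without further information about the network, nothing else about the topological type of a structurally stable global attractor carries over. The example in [2] is thus an instance of a general rule. The proofs in Sections 4.3 and 5 use only the form (4.1), so the same flexibility occurs in general systems $\varepsilon_i\dot z_i=f_i(z)$ with independent small parameters.

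Several questions remain. Our realisation results cover compact sets of ratios, and do not prescribe the dynamics as a ratio tends to $0$ or $\infty$. At equilibria the approximation in Theorem 2.5 is only $C^1$, so it does not prescribe the criticality of Hopf bifurcations. The networks are large, and we have not estimated their size or $\varepsilon_0$. Finally, the construction lets a gene regulate several targets at the same threshold, as in [2, 11]. It would be useful to know which restrictions on the wiring or on the thresholds force additional features to be independent of steepness.
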